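\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pv}{\mathrm{p.v.}\!}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\Re}{\operatorname{Re}}

\title{A short proof of the one-arc asymptotics of the Verblunsky
coefficients for a varying weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Poplavskyi's two-term asymptotic formula for the
Verblunsky coefficients of the weight $e^{-nV(\cos\lambda)}$, when the
equilibrium measure lives on one arc and the potential has four bounded
derivatives near that arc. After a reduction to a Jacobi matrix, one
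integration by parts yields both the leading term and the string equations,
and Bernstein's inequality controls their linearization. The argument also
determines a sign left open in the original theorem and improves its
remainder.
\end{abstract}

\noindent\textit{Keywords:} orthogonal polynomials on the unit circle,
Verblunsky coefficients, Jacobi matrices, string equations.

\section{Introduction}

Let $V$ be a continuous real function on $[-1,1]$, and put
$W(\lambda)=V(\cos\lambda)$. We study the polynomials
$\varphi_k(z)=\kappa_kz^k+\dots$, $\kappa_k>0$, that are orthonormal on the
circle $z=e^{i\lambda}$ with respect to $e^{-nW(\lambda)}d\lambda$. The
dependence on $n$ will usually be suppressed. Since the weight is even, the
$\varphi_k$ have real coefficients. With $\varphi_k^*(z)=z^k\varphi_k(1/z)$,
they satisfy the Szeg\H{o} recursion \cite{Si}
\begin{equation}\label{szego}
z\varphi_k=\rho_{k+1}\varphi_{k+1}-\alpha_{k+1}\varphi_k^*,\qquad
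\varphi_k=\rho_kz\varphi_{k-1}+\alpha_k\varphi_k^*,\qquad k\ge0,
\end{equation}
where $\alpha_k=\varphi_k(0)/\kappa_k$ are the Verblunsky coefficients and
$\rho_k=(1-\alpha_k^2)^{1/2}$. We describe them by angles:
\[
\alpha_k=(-1)^k\cos\vartheta_k,\qquad \rho_k=\sin\vartheta_k,\qquad
\vartheta_0=0,\qquad 0<\vartheta_k<\pi\quad(k\ge1).
\]
Our subject is the behavior of $\alpha_k$ when $n$ is large and $k/n$ is
close to $1$.

For varying weights on the real line, the Riemann--Hilbert method gives
detailed asymptotics for analytic potentials \cite{DKMVZ,KT}, and its
$\bar\partial$ version covers potentials of finite smoothness \cite{MM08}.
Another approach, developed in \cite{APS,PS,Sh}, treats the string equations
as a nonlinear system for the recurrence coefficients. On the circle,
McLaughlin and Miller \cite{MM06} dealt with equilibrium measures of full
support. Poplavskyi \cite{Po} obtained two terms of the asymptotics in the
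one-arc case and applied them to edge universality for unitary matrix models
\cite{Po2}. His is the only proof of this result that we know of, and our aim
is to simplify it.

The hypotheses concern the equilibrium measure $\rho(\lambda)d\lambda$, which
minimizes
\[
\int W\,d\nu-\iint\log|e^{i\lambda}-e^{i\eta}|\,d\nu(\lambda)\,d\nu(\eta)
\]
among probability measures $\nu$ on $[-\pi,\pi]$. They are those of \cite{Po}.

\medskip\noindent\textbf{Condition C1.}
\textit{The support of $\rho$ is $\sigma=[-\theta,\theta]$, where
$0<\theta<\pi$.}

\medskip\noindent\textbf{Condition C2.}
\textit{The density $\rho$ is positive inside $\sigma$, and
$\rho(\lambda)\sim C|\lambda\mp\theta|^{1/2}$ as $\lambda\to\pm\theta$, with
$C>0$. The set on which
$u(\lambda)=W(\lambda)-2\int\log|e^{i\lambda}-e^{i\eta}|\rho(\eta)\,d\eta$
is minimal is exactly $\sigma$.}

\medskip\noindent\textbf{Condition C3.}
\textit{The function $W$ has four bounded derivatives on a neighborhood of
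$\sigma$.}

\medskip
The answer involves the function
\begin{equation}\label{P}
P(\lambda)=\int_{-\theta}^{\theta}
\frac{W'(\eta)-W'(\lambda)}{\sin\frac{\eta-\lambda}2}\,
\frac{d\eta}{\sqrt{\cos\eta-\cos\theta}}.
\end{equation}
We shall work in the variable $t=\sin(\lambda/2)\in[-1,1]$. Put
\[
R=\sin\tfrac\theta2,\qquad S=[-R,R],\qquad Q(t)=V(1-2t^2).
\]
Let $\mu$ be the image of $\rho(\lambda)d\lambda$, and let
$g(z)=\int\log|z-y|\,d\mu(y)$. Write
$d\omega(y)=\pi^{-1}(R^2-y^2)^{-1/2}dy$ for the arcsine law on $S$, and set
\[
f[t,y]=\frac{f(t)-f(y)}{t-y},\qquad
M_f(t)=\int f[t,y]\,d\omega(y),\qquad M=M_{Q'}.
\]
In these terms the conditions take the following standard form.

\begin{proposition}\label{p:eq}
Assume C1--C3. For some constant $\ell$, the function $U=Q-2g-\ell$ vanishes
on $S$ and is positive on $[-1,1]\setminus S$. On a neighborhood of $S$, the
function $M$ is even and positive and has two bounded derivatives. Moreover,
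\begin{equation}\label{density}
d\mu=\frac1{2\pi}M(t)\sqrt{R^2-t^2}\,dt\ \text{ on }S,\qquad
P(\lambda)=\frac{\pi}{\sqrt2}\cos\frac\lambda2\;M\Bigl(\sin\frac\lambda2\Bigr)
\ \text{ on }\sigma.
\end{equation}
\end{proposition}

Here is the theorem to be proved.

\begin{theorem}\label{t:main}
Assume C1--C3. There is $\varepsilon_1>0$ such that, as $n\to\infty$,
uniformly in $|m|<\varepsilon_1n$,
\[
\alpha^{(n)}_{n+m}=(-1)^{n+m}\cos\Bigl(\frac\theta2+x^{(n)}_{n+m}\Bigr),\qquad
x^{(n)}_{n+m}=\frac{\pi\sqrt2}{P(\theta)\sin(\theta/2)}\,\frac mn
+O\Bigl(n^{-3/2}+\frac{m^2}{n^2}\Bigr).
\]
\end{theorem}

\begin{remark}
The main theorem of \cite{Po} is this formula with an undetermined factor
$s=\pm1$ in front of the cosine, and with the remainder
$O(\log^{11}n\,(n^{-4/3}+m^2/n^2))$. It is therefore contained in
Theorem~\ref{t:main}, which shows that $s=1$.
\end{remark}

The proof starts from a correspondence between the circle and the line due to
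Derevyagin, Vinet and Zhedanov \cite{DVZ}. For any real sequence
$\vartheta=(\vartheta_k)_{k\in\Z}$, let $H=H(\vartheta)$ be the symmetric
tridiagonal matrix on $\ell^2(\Z)$ with entries
\[
H_{k,k-1}=\tfrac12\sin\vartheta_k,\qquad
H_{kk}=\tfrac12(\cos\vartheta_{k+1}-\cos\vartheta_k).
\]
For real $v$ we have
\begin{equation}\label{form}
\langle v,(1+H)v\rangle
=\sum_k\Bigl(v_{k-1}\cos\frac{\vartheta_k}2+v_k\sin\frac{\vartheta_k}2\Bigr)^2.
\end{equation}
The sum lies between $0$ and $2\sum v_k^2$, so $\|H(\vartheta)\|\le1$ for
every $\vartheta$. The angles of a weight are extended by $\vartheta_k=0$ for
$k<0$; then $H$ leaves $\ell^2(\{0,1,\dots\})$ invariant.

\begin{proposition}[\cite{DVZ}]\label{p:dvz}
Let $\vartheta$ be the angles of an even weight $\Omega(\lambda)$ on
$[-\pi,\pi]$. Then $(H_{kj})_{k,j\ge0}$ is the Jacobi matrix of the image of
$(1-\sin\frac\lambda2)\Omega(\lambda)\,d\lambda$ under $t=\sin(\lambda/2)$.
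\end{proposition}

As in \cite{APS,PS,Po}, we find the leading term first and then invert the
linearized string equations. The test function $1/M$ and the form of the
linearization also come from this line of work; see \cite[Section~2]{Po} and
\cite[Lemma~2]{Sh}. Two things are done differently. First, the leading term
follows from an identity involving the zeros of the orthogonal polynomials
(Lemma~\ref{l:parts}), a relative of the ladder relations of \cite{CI}. It
replaces the random matrix ensemble and its correlation estimates, and no rate
of convergence is needed. Second, the nonlinear remainder is bounded by a
dyadic decomposition and Bernstein's inequality, a device borrowed from
operator perturbation theory \cite{AP}. It replaces the $L^2$ resolvent
estimates and the repeated improvement of exponents in \cite{Po}. The
potential theory in Lemma~\ref{l:pot} is classical
\cite[Chapter~III]{ST}.

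Section~\ref{s:basic} deduces Theorem~\ref{t:main} from the two propositions
and three lemmas. All five are proved in Section~\ref{s:aux}, using only
textbook facts.

\section{Proofs of the basic results}\label{s:basic}

From now on C1--C3 hold and $n$ is large. The positive constants $c,C$ depend
only on $V$, and on a fixed test function when one is present. We begin with
the zero order approximation.

\begin{theorem}\label{t:zero}
For every $\delta>0$ there is $\varepsilon>0$ such that
$|\vartheta_k-\theta/2|\le\delta$ for $|k-n|\le\varepsilon n$ and all large
$n$.
\end{theorem}

Fix $r\in(R,1)$ so close to $R$ that on $I=[-r,r]$ the function $Q$ has four
bounded derivatives and $M>0$. Up to a constant factor,
Proposition~\ref{p:dvz} turns $e^{-nW}$ into the weight
\[
w(t)=\sqrt{\frac{1-t}{1+t}}\;e^{-nQ(t)}.
\]
On $I$ it satisfies $w'=-(nQ'+h)w$, where $h(t)=1/(1-t^2)$. Put
$\|q\|^2=\int_Iq^2w\,dt$. Let $p_k$ be the orthonormal polynomials for this
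norm, with positive leading coefficients, and let $Z_k\subset I$ be the set of
zeros of $p_k$.

\begin{lemma}\label{l:pot}
There is $\varepsilon_1\in(0,1/2)$ for which the following hold.
\begin{enumerate}
\item[(a)] If $q$ is a real polynomial of degree at most $(1+\varepsilon_1)n$,
then $q(t)^2e^{-nQ(t)}\le e^{-cn}\|q\|^2$ for $r\le|t|\le1$.
\item[(b)] Restricting $e^{-nW}$ to the arc $|\sin(\lambda/2)|\le r$ changes
the angles $\vartheta_k$, $k\le(1+\varepsilon_1)n$, by $O(e^{-cn})$.
\item[(c)] If $k/n\to1$, then $\int_I|f|p_k^2w\,dt\to0$ for every $f\in C(I)$
that vanishes on $S$.
\item[(d)] If $k/n\to1$, then $n^{-1}\sum_{\xi\in Z_k}\delta_\xi\to\mu$
weakly.
\end{enumerate}
\end{lemma}

By (b), it is enough to prove both theorems for the restricted weight.
\emph{For the rest of this section, $\vartheta_k$ denotes the angles of the
restricted weight.} By Proposition~\ref{p:dvz},
\begin{equation}\label{spectral}
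f(H)_{kj}=\int_Ifp_kp_jw\,dt,\qquad k,j\ge0,\quad f\in C[-1,1].
\end{equation}

\begin{lemma}\label{l:parts}
Let $\phi\in C^1(I)$ and $1\le k\le(1+\varepsilon_1)n$. For $j\in\{k-1,k\}$
put
\[
\Xi_j(t)=\Bigl(Q'(t)+\frac{h(t)}n\Bigr)\phi(t)
-\frac1n\Bigl(\phi'(t)+\sum_{\xi\in Z_k}\phi[t,\xi]
+\sum_{\xi\in Z_j}\phi[t,\xi]\Bigr).
\]
Then
\begin{equation}\label{parts}
\int_I\Xi_kp_k^2w\,dt=O(e^{-cn}),\qquad
H_{k,k-1}\int_I\Xi_{k-1}p_kp_{k-1}w\,dt
=\frac1n\sum_{\xi\in Z_k}\phi(\xi)+O(e^{-cn}).
\end{equation}
\end{lemma}

The choice $\phi=1/M$ will give Theorem~\ref{t:zero}, and $\phi=1$ will give
the string equations.

\begin{proof}[Proof of Theorem~\ref{t:zero}]
It suffices to show that $\vartheta_k\to\theta/2$ along any sequence with
$n\to\infty$ and $k/n\to1$. Take $\phi=1/M$. By Lemma~\ref{l:pot}(d), both
$\Xi_k$ and $\Xi_{k-1}$ converge uniformly on $I$ to the continuous function
\[
\Xi(t)=Q'(t)\phi(t)-2\int\phi[t,y]\,d\mu(y).
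\]
For $|t|<R$ we have $Q'(t)=2\,\pv\int d\mu(y)/(t-y)$, because $U=0$ on $S$.
Hence, by \eqref{density},
\[
\Xi(t)=2\,\pv\int\frac{\phi(y)\,d\mu(y)}{t-y}
=\frac1\pi\,\pv\int_{-R}^R\frac{\sqrt{R^2-y^2}}{t-y}\,dy=t.
\]
By Lemma~\ref{l:pot}(c) and the Cauchy--Schwarz inequality, we may therefore
replace $\Xi_j(t)$ by $t$ in \eqref{parts}, with an error $o(1)$. This gives
$H_{kk}\to0$ and $H_{k,k-1}^2\to\int d\mu/M=R^2/4$, that is,
\[
\cos\vartheta_{k+1}-\cos\vartheta_k\to0,\qquad
\sin\vartheta_k\to\sin(\theta/2).
\]
The same limits hold after any fixed shift of $k$. So for each fixed $L$, the
numbers $\cos\vartheta_j$, $k-L<j\le k$, eventually have a common sign. It
remains to exclude the negative sign.

Let $v_0=1$, let $v_j=-v_{j-1}\cot(\vartheta_j/2)$ for $1\le j\le k$, and let
$v_j=0$ for all other $j$. Only the term with index $k+1$ survives in
\eqref{form}. Since $1+t\ge1-r$ on $I$, formula \eqref{spectral} gives
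\[
(1-r)\sum_jv_j^2\le\langle v,(1+H)v\rangle\le v_k^2.
\]
If the $L$ cosines were negative, we would have
$|v_{k-L}|\ge\dots\ge|v_k|>0$, and so $(1-r)L\le1$. This fails for large $L$.
\end{proof}

To state the linearization, let $x$ be a bounded real sequence on $\Z$, put
$\vartheta_k=\theta/2+x_k$, and define
\[
F_k(f;x)=\sin\vartheta_k\;f(H(\vartheta))_{k,k-1},\qquad
X_{k,N}=\max_{|l-k|\le N}|x_l|,\qquad \Lambda(a)=\min(a,a^2).
\]
At $x=0$ the matrix $H$ has zero diagonal and off-diagonal entries $R/2$.
Thus $F_k(f;0)$ equals $F(f):=\int tf(t)\,d\omega(t)$ for every $k$. All sums
over $N$ run over $N=1,2,4,8,\dots$.

\begin{lemma}\label{l:lin}
Let $f$ have three bounded derivatives on $[-1,1]$. Then
\begin{equation}\label{lip}
|F_k(f;x)-F(f)|\le C\sum_NN^{-2}X_{k,N}.
\end{equation}
If $f$ is odd, then also
\begin{equation}\label{taylor}
|F_k(f;x)-F(f)-(A*x)_k|\le C\sum_NN^{-3}\Lambda(NX_{k,N}),
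\end{equation}
where $A\in\ell^1(\Z)$ has the symbol
$\widehat A(\psi)=\sum_lA_le^{il\psi}
=R\cos\frac\theta2\;M_f\bigl(R\cos\frac\psi2\bigr)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $x_k=\vartheta_k-\theta/2$ for $k\in\Z$, so that $|x_k|\le\pi$. Put
$\tau_k=(1+|k-n|)/n$. Extend $Q'$ and $h$ from $I$ to an odd and an even
function on $[-1,1]$, each with three bounded derivatives. With $\phi=1$, the
second identity in \eqref{parts} becomes the string equation
\[
F_k(Q';x)+\frac1nF_k(h;x)=\frac{2k}n+O(e^{-cn}),\qquad
|k-n|\le\varepsilon_1n.
\]
Taking $k=n\to\infty$ and using Theorem~\ref{t:zero} and \eqref{lip}, we find
$F(Q')=2$. Also $F(h)=0$, since $h$ is even.

Let $A$ correspond to $f=Q'$, and define
\[
E_k=(A*x)_k-\frac{2(k-n)}n,\qquad k\in\Z.
\]
The string equation and Lemma~\ref{l:lin} give, for $|k-n|\le\varepsilon_1n$,
\begin{equation}\label{E}
|E_k|\le C\sum_N\Bigl(N^{-3}\Lambda(NX_{k,N})+n^{-1}N^{-2}X_{k,N}\Bigr)
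+Ce^{-cn}.
\end{equation}
For every $k$ we have the trivial bound $|E_k|\le C+2\tau_k$.

By Proposition~\ref{p:eq}, $1/\widehat A$ is even and $2\pi$-periodic and has
two bounded derivatives. Its Fourier coefficients therefore satisfy
$B_{-l}=B_l$ and $\sum l^4B_l^2<\infty$, whence $\sum(1+|l|)|B_l|<\infty$. We
have $x=B*(A*x)$, $\sum B_l=1/\widehat A(0)$ and $\sum lB_l=0$. Hence
\begin{equation}\label{solve}
x_k=\gamma\,\frac{k-n}n+\sum_lB_lE_{k-l},\qquad
\gamma=\frac2{\widehat A(0)}=\frac{\pi\sqrt2}{P(\theta)\sin(\theta/2)},
\end{equation}
where the value of $\gamma$ comes from \eqref{density}. We use \eqref{E} and
\eqref{solve} twice.

\smallskip
\emph{Step 1: $|x_k|\le C\tau_k$ for all $k$.}
Let $K=\sup_k|x_k|/\tau_k$, which is at most $\pi n$. Since
$\tau_{k-l}\le(1+|l|)\tau_k$, we have $X_{k,N}\le2KN\tau_k$. So \eqref{E}
implies
\[
|E_k|\le CK\tau_k\sum_NN^{-1}\Bigl(\min(1,NX_{k,N})+\frac1n\Bigr)+C\tau_k.
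\]
Given $\delta\in(0,1)$, use Theorem~\ref{t:zero} to choose
$\varepsilon\le\varepsilon_1$ such that $|x_l|\le\delta$ for
$|l-n|\le2\varepsilon n$. If $|k-n|\le\varepsilon n$ and $n$ is large, then
$NX_{k,N}\le\sqrt\delta$ for $N\le\delta^{-1/2}$. Splitting the last sum at
$N=\delta^{-1/2}$ shows that it is at most $5\sqrt\delta$. For all other $k$
we have $\tau_k>\varepsilon$ and use the trivial bound. Thus
\[
|E_k|\le(C\sqrt\delta\,K+C_\delta)\tau_k,\qquad k\in\Z,
\]
with $C$ independent of $\delta$. Now \eqref{solve} gives
$K\le C\sqrt\delta\,K+C_\delta$, with new constants of the same kind. Fixing
$\delta$ small enough, we conclude that $K$ is bounded uniformly in $n$.

\smallskip
\emph{Step 2: the remainder.}
By Step~1, $X_{k,N}\le C(\tau_k+N/n)$. Insert this in \eqref{E} and use
$\Lambda(a+b)\le4\Lambda(a)+4\Lambda(b)$. For $|k-n|\le\varepsilon_1n$ we get
\[
|E_k|\le C\tau_k^2+C\sum_N\min\Bigl(\frac1{Nn},\frac N{n^2}\Bigr)
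\le C(\tau_k^2+n^{-3/2}).
\]
Together with the trivial bound, this shows that
$|E_k|\le C(\Lambda(\tau_k)+n^{-3/2})$ for all $k\in\Z$. Since
$\tau_{k-l}\le\tau_k+|l|/n$, formula \eqref{solve} yields
\[
\Bigl|x_k-\gamma\,\frac{k-n}n\Bigr|
\le C\Bigl(\tau_k^2+n^{-3/2}+\sum_l|B_l|\,\Lambda(|l|/n)\Bigr).
\]
By the Cauchy--Schwarz inequality, the last sum is at most
\[
\Bigl(\sum_ll^4B_l^2\Bigr)^{1/2}
\Bigl(\sum_{l\ne0}\min(n^{-4},n^{-2}l^{-2})\Bigr)^{1/2}\le Cn^{-3/2}.
\]
Taking $k=n+m$ completes the proof.
\end{proof}

\section{Auxiliary results}\label{s:aux}

\begin{proof}[Proof of Proposition~\ref{p:eq}]
The minimizer is unique, so $\rho$ is even. With $y=\sin(\eta/2)$ we have
$|e^{i\lambda}-e^{i\eta}||e^{i\lambda}-e^{-i\eta}|=4|t^2-y^2|$. Hence
$u(\lambda)=Q(t)-2g(t)-2\log2$, which proves the statement about $U$. The
formula $M(t)=\int\!\int_0^1Q''(y+s(t-y))\,ds\,d\omega(y)$ shows that $M$ is
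even and has two bounded derivatives near $S$.

We use the inversion formula for the finite Hilbert transform
\cite[Section~4.3]{Tr}: for $f\in C^2(S)$ and $|t|<R$,
\[
\frac1\pi\,\pv\int_{-R}^R\frac{M_f(y)\sqrt{R^2-y^2}}{t-y}\,dy
=f(t)-\int f\,d\omega.
\]
Applied to the odd function $f=Q'$, it shows that the logarithmic potential of
$d\tilde\mu=\frac1{2\pi}M\sqrt{R^2-t^2}\,dt$ differs from that of $\mu$ by a
constant on $S$. The potential of $\omega$ is constant on $S$. Choose $a$ so
that $\mu-\tilde\mu-a\omega$ has mass zero. This signed measure has zero
logarithmic energy, so it vanishes \cite[Lemma~I.1.8]{ST}. The densities of
$\mu$ and $\tilde\mu$ are bounded near $\pm R$, so $a=0$. Condition C2 now
gives $M>0$ on $S$, and hence near $S$.

Finally, substitute in \eqref{P} the relations
$W'(\lambda)=\frac12Q'(t)\cos\frac\lambda2$ and
\[
\frac1{\sin\frac{\eta-\lambda}2}
=\frac{y\cos\frac\lambda2+t\cos\frac\eta2}{y^2-t^2},\qquad
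\frac{d\eta}{\sqrt{\cos\eta-\cos\theta}}
=\frac{\sqrt2\,\pi\,d\omega(y)}{\cos\frac\eta2}.
\]
Keeping the part of the integrand that is even in $y$, we obtain
\[
P(\lambda)=\frac\pi{\sqrt2}\cos\frac\lambda2
\int\frac{yQ'(y)-tQ'(t)}{y^2-t^2}\,d\omega(y).
\]
The last integrand is the even part of $Q'[t,y]$, so the integral equals
$M(t)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:dvz}]
Put $\zeta=e^{i(\lambda+\pi)/4}$, so that $z=-\zeta^4$ and
$\zeta^2+\zeta^{-2}=-2t$. Let $f_k=\zeta^{1-2k}\varphi_k(z)$. Subtract the
second relation in \eqref{szego} from the first, multiply by $\zeta^{-1-2k}$,
and use $\varphi_k^*=z^k\overline{\varphi_k}$. The result is
\[
2tf_k=\rho_{k+1}f_{k+1}+\rho_kf_{k-1}
+(\cos\vartheta_{k+1}-\cos\vartheta_k)\overline{f_k}.
\]
Thus $q_k=\Re f_k/\Re f_0$ satisfies $q_0=1$ and $tq_k=\sum_jH_{kj}q_j$, and
is a polynomial of degree $k$ in $t$. Since $2(\Re\zeta)^2=1-t$,
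\[
\kappa_0\int q_k\,(1-t)\,\Omega\,d\lambda
=\Re\int(\zeta^{2-2k}+\zeta^{-2k})\,\varphi_k\,\Omega\,d\lambda.
\]
Let $k\ge1$. One of the two powers of $\zeta$ equals
$\pm z^{-\lfloor k/2\rfloor}$, and its integral vanishes by orthogonality. The
other has the form $\pm ie^{ij\lambda/2}$, and its integral is purely
imaginary by the symmetry $\lambda\mapsto-\lambda$. So $q_k$ has mean zero. By
the recurrence, $t^jq_k$ then has mean zero for all $j<k$. Hence the $q_k$ are
orthogonal, and their norms are equal because $H$ is symmetric.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:pot}]
The function $g$ is continuous on $\mathbb C$, because $\mu$ has a bounded
density. It is harmonic off $S$ and equals $\log|z|+o(1)$ at infinity. Let $q$
be a real polynomial with $\deg q\le k\le2n$, and let $t_0$ maximize
$|q|e^{-kg}$ on $S$. By the maximum principle,
\[
|q(z)|\le|q(t_0)|\,e^{k(g(z)-g(t_0))},\qquad z\in\mathbb C.
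\]
Given $\eta>0$, choose $d\in(0,r-R)$, independent of $t_0$, so that $g$ and
$Q$ change by at most $\eta$ within distance $d$ of $t_0$. Schwarz's lemma,
applied to $q-q(t_0)$, gives $|q(z)|\ge|q(t_0)|/2$ for
$|z-t_0|\le de^{-k\eta}/4$. Therefore
$\|q\|^2\ge c_\eta e^{-3n\eta}q(t_0)^2e^{-nQ(t_0)}$. Since $\eta$ is arbitrary
and $Q(t_0)=2g(t_0)+\ell$, we have, uniformly in $q$, $k$ and $z$,
\begin{equation}\label{BW}
|q(z)|^2\le\|q\|^2\exp\{2kg(z)+n\ell+C|k-n|+o(n)\}.
\end{equation}
In particular, $q^2e^{-nQ}\le\|q\|^2\exp\{-nU+C|k-n|+o(n)\}$ on $[-1,1]$. As
$U$ is continuous and positive off $S$, this proves (c). Taking
$k=\lfloor(1+\varepsilon_1)n\rfloor$ with $\varepsilon_1$ small proves (a).

For (b), consider the forms $\int_{-1}^1q^2w\,dt$ and $\int_{-1}^1tq^2w\,dt$
on polynomials of degree less than $k$. Let $\Gamma$ and $T$ be their matrices
in the basis $p_0,\dots,p_{k-1}$. Let $J$ be the $k\times k$ corner of the
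Jacobi matrix of the restricted weight. By (a), $\Gamma=1+O(e^{-cn})$ and
$T=J+O(e^{-cn})$ in operator norm. The corresponding corner for the full
weight is similar to $\Gamma^{-1}T$, so the two traces differ by
$O(ne^{-cn})$. By Proposition~\ref{p:dvz}, each trace telescopes to
$(\cos\vartheta_k-1)/2$ for the respective angle. Since $\arccos$ is H\"older
continuous, (b) follows after decreasing $c$.

For (d), take monic polynomials $q_k$ of degree $k$, with zeros in $S$, whose
normalized zero counting measures converge to $\mu$. The continuous kernel
$\log\max(|t-y|,\eta)$ majorizes $\log|t-y|$, and its integral against
$d\mu(y)$ is $g(t)+O(\eta)$. Hence $|q_k|\le e^{kg+o(k)}$ uniformly on $I$,
and $\|q_k\|^2\le e^{-n\ell+o(n)}$ when $k/n\to1$. The monic multiple of $p_k$
has no larger norm, so \eqref{BW} gives
\[
\frac1k\sum_{\xi\in Z_k}\log|z-\xi|\le g(z)+o(1).
\]
Let $\nu$ be a weak limit point of $k^{-1}\sum_{\xi\in Z_k}\delta_\xi$. Then
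$g(z)-\int\log|z-y|\,d\nu(y)$ is nonnegative and harmonic off $I$, including
at infinity, where it vanishes. It is therefore identically zero off $I$. So
$\nu$ and $\mu$ have the same moments, and $\nu=\mu$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:parts}]
By Lemma~\ref{l:pot}(a), $\int_I(\phi p_kp_jw)'\,dt=O(e^{-cn})$. That is,
\[
\int_I\bigl((nQ'+h)\phi-\phi'\bigr)p_kp_jw\,dt
=\int_I\phi\,(p_k'p_j+p_kp_j')\,w\,dt+O(e^{-cn}).
\]
From $p_k'=\sum_{\xi\in Z_k}p_k/(t-\xi)$ we get
\[
\phi\,p_k'=p_k\sum_{\xi\in Z_k}\phi[t,\xi]
+\sum_{\xi\in Z_k}\phi(\xi)\frac{p_k}{t-\xi},
\]
and likewise for $p_j$. The polynomial $p_k/(t-\xi)$ has degree $k-1$ and the
same leading coefficient as $p_k$. So its inner product with $p_k$ is $0$, and
its inner product with $p_{k-1}$ is $1/H_{k,k-1}$. Each polynomial
$p_j/(t-\xi)$, $\xi\in Z_j$, is orthogonal to $p_k$. Substituting and dividing
by $n$ gives \eqref{parts}.
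\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:lin}]
Write $\|\cdot\|_\infty$ for the supremum norm on $[-1,1]$. By Jackson's
theorem, $f$ can be approximated within $CN^{-3}$ by polynomials of degree at
most $N$. Taking differences of successive approximants, we get
\[
f=\sum_Nf_N,\qquad \deg f_N\le N,\qquad \|f_N\|_\infty\le CN^{-3},
\]
where the $f_N$ can be chosen odd if $f$ is odd.

Let $q$ be a polynomial of degree at most $N$. Then $F_k(q;x)$ is a
trigonometric polynomial of total degree at most $N+1$ in the variables $x_l$,
$|l-k|\le N$. It is bounded by $\|q\|_\infty$, because $\|H\|\le1$ for all
real angles. Thus $Y(s)=F_k(q;sx)$ is a finite sum of exponentials
$e^{i\beta s}$ with $|\beta|\le2NX_{k,N}$, and $|Y|\le\|q\|_\infty$ on
$\mathbb R$. Bernstein's inequality \cite[Chapter~11]{Bo} says that
differentiation multiplies the supremum of such a sum by at most
$\max|\beta|$. Applying it once and twice, we obtain
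\begin{align*}
|Y(1)-Y(0)|,\ |Y'(0)|&\le2NX_{k,N}\|q\|_\infty,\\
|Y(1)-Y(0)-Y'(0)|&\le4\Lambda(NX_{k,N})\|q\|_\infty.
\end{align*}
Summing the first bound over $q=f_N$ proves \eqref{lip}.

By translation invariance, $Y'(0)=\sum_lA^q_lx_{k+l}$, where $A^q_l$ is the
derivative of $F_0(q;x)$ with respect to $x_l$ at $x=0$. The bound on $Y'(0)$
gives $\sum_l|A_l^q|\le2N\|q\|_\infty$. We now compute $A^q$ for odd $q$.

Expand $(H^j)_{0,-1}$ as a sum over paths. For odd $j$, each path uses an even
number of diagonal entries. These entries vanish at $x=0$, so their variation
does not contribute to $A^q$. At $x=0$ the resolvent $G=(z-H)^{-1}$ has
entries $G_{jl}=\zeta^{|j-l|}/D$, where
\[
z=\tfrac R2(\zeta^{-1}+\zeta),\qquad |\zeta|<1,\qquad
D=\sqrt{z^2-R^2}=\tfrac R2(\zeta^{-1}-\zeta).
\]
Cauchy's formula on a contour around $[-1,1]$ and the resolvent identity give
\[
A_l^q=\frac{\cos\frac\theta2}{2\pi i}\oint q(z)
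\Bigl(\delta_{l0}G_{0,-1}
+\frac R2\bigl(G_{0,l}G_{l-1,-1}+G_{0,l-1}G_{l,-1}\bigr)\Bigr)dz
=\frac{R\cos\frac\theta2}{2\pi i}\oint q(z)\frac{\zeta^{2|l|}}{D^2}\,dz.
\]
In particular $A^q$ is even, so $Y'(0)=(A^q*x)_k$. With $y=R\cos(\psi/2)$,
\[
\sum_l\frac{\zeta^{2|l|}e^{il\psi}}{D^2}=\frac z{(z^2-y^2)D}
=\frac12\Bigl(\frac1{z-y}+\frac1{z+y}\Bigr)\int\frac{d\omega(t)}{z-t}.
\]
Since $\frac1{2\pi i}\oint q(z)(z-y)^{-1}(z-t)^{-1}dz=q[y,t]$ and $M_q$ is
even, the symbol of $A^q$ is $R\cos\frac\theta2\,M_q(y)$.

Finally, put $A=\sum_NA^{f_N}$, which converges in $\ell^1$. Summing the
second bound on $Y$ gives \eqref{taylor}. By Markov's inequality,
$\|f_N'\|_\infty\le N^2\|f_N\|_\infty\le C/N$. Hence $\sum f_N$ converges to
$f$ in $C^1$, so $\sum M_{f_N}=M_f$, and $A$ has the stated symbol.
\end{proof}

\begin{thebibliography}{99}

\bibitem{APS} S.~Albeverio, L.~Pastur and M.~Shcherbina, On the $1/n$
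expansion for some unitary invariant ensembles of random matrices,
\emph{Comm. Math. Phys.} \textbf{224} (2001), 271--305.

\bibitem{AP} A.~Aleksandrov and V.~Peller, Functions of perturbed unbounded
self-adjoint operators. Operator Bernstein type inequalities,
arXiv:1003.3982.

\bibitem{Bo} R.~P.~Boas, \emph{Entire Functions}, Academic Press, 1954.

\bibitem{CI} Y.~Chen and M.~E.~H.~Ismail, Ladder operators and differential
equations for orthogonal polynomials, \emph{J. Phys. A} \textbf{30} (1997),
7817--7829.

\bibitem{DKMVZ} P.~Deift, T.~Kriecherbauer, K.~T.-R.~McLaughlin, S.~Venakides
and X.~Zhou, Uniform asymptotics for polynomials orthogonal with respect to
varying exponential weights and applications to universality questions in
random matrix theory, \emph{Comm. Pure Appl. Math.} \textbf{52} (1999),
1335--1425.

\bibitem{DVZ} M.~Derevyagin, L.~Vinet and A.~Zhedanov, CMV matrices and little
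and big $-1$ Jacobi polynomials, \emph{Constr. Approx.} \textbf{36} (2012),
513--535; arXiv:1108.3535.

\bibitem{KT} A.~B.~J.~Kuijlaars and P.~M.~J.~Tibboel, The asymptotic behaviour
of recurrence coefficients for orthogonal polynomials with varying exponential
weights, arXiv:0708.3956.

\bibitem{MM06} K.~T.-R.~McLaughlin and P.~D.~Miller, The $\bar\partial$
steepest descent method and the asymptotic behavior of polynomials orthogonal
on the unit circle with fixed and exponentially varying nonanalytic weights,
\emph{Int. Math. Res. Pap.} (2006); arXiv:math/0406484.

\bibitem{MM08} K.~T.-R.~McLaughlin and P.~D.~Miller, The $\bar\partial$
steepest descent method for orthogonal polynomials on the real line with
varying weights, \emph{Int. Math. Res. Not.} (2008).

\bibitem{PS} L.~Pastur and M.~Shcherbina, On the edge universality of the
local eigenvalue statistics of matrix models, \emph{Mat. Fiz. Anal. Geom.}
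\textbf{10} (2003), 335--365.

\bibitem{Po} M.~Poplavskyi, Asymptotic behavior of the Verblunsky coefficients
for the OPUC with a varying weight, \emph{J. Math. Phys.} \textbf{53} (2012),
043510; arXiv:1006.5515.

\bibitem{Po2} M.~Poplavskyi, Universality at the edge for unitary matrix
models, \emph{Zh. Mat. Fiz. Anal. Geom.} \textbf{8} (2012), 367--392.

\bibitem{ST} E.~B.~Saff and V.~Totik, \emph{Logarithmic Potentials with
External Fields}, Springer, 1997.

\bibitem{Sh} M.~Shcherbina, Double scaling limit for matrix models with non
analytic potentials, arXiv:cond-mat/0511161.

\bibitem{Si} B.~Simon, \emph{Orthogonal Polynomials on the Unit Circle,
Part~1}, American Mathematical Society, 2005.

\bibitem{Tr} F.~G.~Tricomi, \emph{Integral Equations}, Interscience, 1957.

\end{thebibliography}
\end{document}
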